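\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cond}{Cond}

\begin{document}

\title{A short proof of the tightness of an SDP relaxation of $k$-means}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Iguchi, Mixon, Peterson and Villar~\cite{IMPV15} studied the SDP relaxation of $k$-means when $n$ random points are drawn from each of $k$ unit balls in $\RR^m$.
They showed that it finds the planted clusters with probability $1-e^{-\Omega(n)}$ once the ball centers are more than $2+k^2\Cond(\gamma)/m$ apart, where $\Cond(\gamma)\geq1$ depends on the centers.
We give a short, self-contained proof of this theorem.
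It uses one elementary inequality for the distance between two points, one spectral norm bound, and the scalar Hoeffding inequality, and it never passes to the dual program.
The argument only needs separation greater than $2+2k/m$, and it also shows that the solution is unique.
\end{abstract}

\section{Introduction}

The $k$-means problem asks for a partition of finitely many points in $\RR^m$ into clusters $A_1,\ldots,A_k$ that minimizes
\begin{equation}
\label{eq.kmeans}
\sum_{a=1}^k\sum_{x\in A_a}\|x-c_a\|^2,
\end{equation}
where $c_a$ is the centroid of $A_a$.
Although the problem is NP-hard~\cite{ADHP09}, it has a tractable semidefinite programming (SDP) relaxation, due to Peng and Wei~\cite{PW07}.
When the solution of the relaxation encodes a partition, that partition minimizes \eqref{eq.kmeans}, and the relaxation is called tight.
The purpose of this note is to give a simple explanation of why this happens for clusters that almost touch.

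\subsection{Integrality under the stochastic ball model}

The usual test case for tightness is the following model of Nellore and Ward~\cite{NW15}.

\begin{definition}[$(\mathcal D,\gamma,n)$-stochastic ball model]
Fix centers $\gamma_1,\ldots,\gamma_k\in\RR^m$ with $k\geq2$, and a rotation-invariant probability distribution $\mathcal D$ on the closed unit ball (for $m=1$, a symmetric one).
Cluster $a$ consists of the points $x_{a,i}:=\gamma_a+r_{a,i}$ for $i=1,\ldots,n$, where all the $r_{a,i}$ are independent with distribution $\mathcal D$.
We write
\[
\Delta:=\min_{a\neq b}\|\gamma_a-\gamma_b\|,
\qquad
\Cond(\gamma):=\frac{1}{\Delta^2}\max_{a\neq b}\|\gamma_a-\gamma_b\|^2.
\]
\end{definition}

Table~\ref{table} lists conditions under which the SDP recovers these clusters.
The first is due to Awasthi et al.~\cite{ABCKVW15}.
Iguchi, Mixon, Peterson and Villar~\cite{IMPV15} then showed that $\Delta$ may approach $2$ as the dimension grows.
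They characterize the solutions of the dual program, select a dual certificate, and estimate its ingredients in eight probabilistic lemmas.
Their later paper~\cite{IMPV17} removes the factor $\Cond(\gamma)$ using the same certificate.
Li, Li, Ling, Strohmer and Wei~\cite{LLLSW20} use a different certificate to obtain a clean deterministic condition, which also allows unequal cluster sizes.
However, when $\mathcal D$ is uniform on the sphere and $n\to\infty$, their condition requires $\Delta\geq2+\sqrt{2k/m}$, and so it does not yield the theorem of~\cite{IMPV15} for large $m$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
\hline
\textbf{Sufficient Condition} & \textbf{Method of Proof} & \textbf{Reference}\\
\hline\hline
$\Delta>2\sqrt2(1+1/\sqrt m)$ & dual certificate & \cite{ABCKVW15}\\
$\Delta>2+k^2\Cond(\gamma)/m$ & dual certificate & Theorem~2 in \cite{IMPV15}\\
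$\Delta>2+k^2/m$ & dual certificate & \cite{IMPV17}\\
$\Delta>2+\sqrt{2k/m}$ & dual certificate & \cite{LLLSW20}\\
\hline
$\Delta>2+2k/m$ & direct comparison & Theorem~\ref{thm.main}\\
\hline
\end{tabular}
\caption{\label{table}Separations at which the $k$-means SDP recovers the planted clusters with high probability, for every $\mathcal D$, as $n\to\infty$.}
\end{table}

We prove the theorem of~\cite{IMPV15} in the following stronger form.

\begin{theorem}[Main result]
\label{thm.main}
In the $(\mathcal D,\gamma,n)$-stochastic ball model, suppose that
\[
\Delta>2+\frac{2k}{m}.
\]
Then the planted clustering is the unique solution of the SDP relaxation \eqref{eq.sdp} with probability $1-e^{-\Omega(n)}$, where the implied constant depends only on $k$, $m$ and $\Delta$.
In particular, this holds whenever $\Delta>2+\frac{k^2}{m}\Cond(\gamma)$.
\end{theorem}

To our knowledge, a bound that is linear in $k/m$ is new; it improves on that of~\cite{LLLSW20} when $m>2k$.
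For the proof, we bound each squared distance from below and sum these bounds against an arbitrary feasible matrix.
A matrix that puts weight on pairs from different clusters pays a fixed price per unit of weight, and a spectral norm bound shows that it cannot earn this price back.

Several ingredients have precedents.
Comparing objective values directly is the approach taken to subgaussian mixtures in~\cite{MVW17,FC18,GV18}, and relations like the one in Lemma~\ref{lem.mass} are standard in that line of work.
The product of two nonnegative affine functions in Lemma~\ref{lem.pair} is the classical device of McCormick~\cite{McC76}, and it plays the role of the rank-one blocks in the certificate of~\cite{IMPV15}.
Closest to our argument is~\cite{LLLSW20}, whose certificate leads to the matrix \eqref{eq.G} below with the reflection $I-2ww^\top$ as its middle factor.
The new step is Lemma~\ref{lem.pair}, which replaces the coefficient $2$ by the separation of the centroids.
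This one inequality takes the place of constructing a certificate, and it is what improves $\sqrt{k/m}$ to $k/m$.

Section~\ref{sec.background} states the relaxation.
Section~\ref{sec.deterministic} gives a deterministic condition for tightness, and Section~\ref{sec.proof} checks it for the stochastic ball model.

\section{Background}
\label{sec.background}

Consider any $k$ clusters of $n$ points $x_{a,i}\in\RR^m$.
Let $c_a$ be the centroid of cluster $a$, put $y_{a,i}:=x_{a,i}-c_a$, and let $Y_a$ be the $m\times n$ matrix with columns $y_{a,i}$.
Then $Y_a1=0$, where $1$ is the all-ones vector.
We split $kn\times kn$ matrices into blocks according to the clusters, and define $D$ by $D^{(a,b)}_{ij}:=\|x_{a,i}-x_{b,j}\|^2$.
For matrices, $\|\cdot\|$ is the spectral norm.
The relaxation is
\begin{equation}
\label{eq.sdp}
\text{minimize}\quad\Tr(DX)
\qquad\text{subject to}\qquad
\Tr(X)=k,\quad X1=1,\quad X\geq0,\quad X\succeq0,
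\end{equation}
where $X\geq0$ is meant entrywise and $X\succeq0$ means symmetric positive semidefinite.

Let $1_a$ be the indicator vector of cluster $a$.
The planted clustering is encoded by the orthogonal projection $P:=\frac1n\sum_a1_a1_a^\top$.
This matrix is feasible, and its value is twice the objective \eqref{eq.kmeans}:
\begin{equation}
\label{eq.planted}
\Tr(DP)=\frac1n\sum_{a}\sum_{i,j}\|y_{a,i}-y_{a,j}\|^2=2\sum_{a,i}\|y_{a,i}\|^2.
\end{equation}
We measure how far a feasible matrix is from $P$ by the weight it places between different clusters.

\begin{lemma}
\label{lem.mass}
Let $X$ be feasible in \eqref{eq.sdp}, and let $\mu$ be the sum of its entries outside the diagonal blocks.
Then $\mu=n\Tr((I-P)X)$, and $\mu>0$ unless $X=P$.
\end{lemma}

\begin{proof}
The entries of $X$ sum to $kn=n\Tr(X)$, and those in the diagonal blocks sum to $n\Tr(PX)$.
Subtracting gives the identity.
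Since $X\geq0$, we have $\mu\geq0$, and if $\mu=0$, then $X$ is block diagonal.
In that case $X1=1$ gives $XP=P$, while $\|X^{1/2}(I-P)\|_F^2=\Tr((I-P)X)=0$ gives $X=XP$.
\end{proof}

\section{Finding a lower bound}
\label{sec.deterministic}

The squared distance between points in different clusters contains a term that is linear in their offsets from the centroids.
The next lemma trades it for a bilinear term, which will be controlled by the variance of the clusters rather than by their radius.

\begin{lemma}
\label{lem.pair}
Let $w,y,y'\in\RR^m$ satisfy $\|w\|=1$ and $\|y\|,\|y'\|\leq1$, and let $h\geq\delta\geq2$.
Then
\[
\|hw+y-y'\|^2\geq\|y\|^2+\|y'\|^2-2y^\top(I-\delta ww^\top)y'+\delta(\delta-2).
\]
\end{lemma}

\begin{proof}
Put $u:=w^\top y$ and $v:=w^\top y'$.
The left-hand side minus the right-hand side is
\[
h^2+2h(u-v)-2\delta uv-\delta(\delta-2)
=(h-\delta)(h+\delta+2u-2v)+2\delta(1+u)(1-v).
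\]
Every factor on the right is nonnegative, since $|u|,|v|\leq1$ and $h\geq\delta\geq2$.
\end{proof}

Summing this inequality over all pairs of points gives our condition for tightness.

\begin{theorem}
\label{thm.deterministic}
Suppose that $\rho,\sigma,\delta>0$ satisfy
\[
\|y_{a,i}\|\leq\rho,
\qquad
\|Y_a\|^2\leq n\sigma^2,
\qquad
\|c_a-c_b\|\geq\delta
\]
for all $i$ and all $a\neq b$.
If $\delta\geq2\rho+2k\sigma^2/\rho$, then $P$ is the unique solution of \eqref{eq.sdp}.
\end{theorem}

\begin{proof}
After dividing the points and $\rho,\sigma,\delta$ by $\rho$, we may assume that $\rho=1$, so that $\delta-2\geq2k\sigma^2>0$.
Put $w_{ab}:=(c_a-c_b)/\|c_a-c_b\|$ for $a\neq b$ and $w_{aa}:=0$, and define a symmetric matrix $G$ by
\begin{equation}
\label{eq.G}
G^{(a,b)}:=Y_a^\top(I-\delta w_{ab}w_{ab}^\top)Y_b.
\end{equation}
Then
\[
D^{(a,b)}_{ij}\geq\|y_{a,i}\|^2+\|y_{b,j}\|^2-2G^{(a,b)}_{ij}+
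\begin{cases}
\delta(\delta-2)&\text{if }a\neq b,\\
0&\text{if }a=b.
\end{cases}
\]
The first case is Lemma~\ref{lem.pair} with $h=\|c_a-c_b\|$, and the second is an equality.
Take any feasible $X$, with $\mu$ as in Lemma~\ref{lem.mass}.
Multiply by $X^{(a,b)}_{ij}\geq0$ and sum over all entries.
Since each row and column of $X$ sums to $1$, equation \eqref{eq.planted} gives
\begin{equation}
\label{eq.summed}
\Tr(DX)\geq\Tr(DP)-2\Tr(GX)+\delta(\delta-2)\mu.
\end{equation}

It remains to bound $\Tr(GX)$.
The middle factor in \eqref{eq.G} has eigenvalues in $\{1,1-\delta\}$, so each block of $G$ has norm at most $(\delta-1)n\sigma^2$.
As $G$ is a $k\times k$ array of such blocks, $\|G\|\leq k(\delta-1)n\sigma^2$.
Also, $Y_b1=0$ implies $GP=0$, and so $G=(I-P)G(I-P)\preceq\|G\|(I-P)$.
Using $X\succeq0$ and Lemma~\ref{lem.mass}, we get
\[
2\Tr(GX)\leq2\|G\|\Tr((I-P)X)\leq2k\sigma^2(\delta-1)\mu\leq(\delta-2)(\delta-1)\mu.
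\]
Thus \eqref{eq.summed} yields $\Tr(DX)-\Tr(DP)\geq(\delta-2)\mu$, which is positive unless $X=P$.
\end{proof}

\section{Proof of main result}
\label{sec.proof}

To apply Theorem~\ref{thm.deterministic}, we only need the sample mean and covariance of each cluster.
We use Hoeffding's inequality~\cite{Hoe63}: an average of $n$ independent random variables with values in $[-1,1]$ differs from its expectation by more than $t>0$ with probability at most $2e^{-nt^2/2}$.

\begin{lemma}
\label{lem.concentration}
Let $\epsilon>0$.
With probability at least $1-4km^2e^{-n\epsilon^2/(2m^2)}$, every cluster $a$ in the $(\mathcal D,\gamma,n)$-stochastic ball model satisfies
\[
\|c_a-\gamma_a\|\leq\epsilon
\qquad\text{and}\qquad
\|Y_a\|^2\leq n\Big(\frac1m+\epsilon\Big).
\]
\end{lemma}

\begin{proof}
Put $\bar r_a:=\frac1n\sum_ir_{a,i}=c_a-\gamma_a$ and $S_a:=\frac1n\sum_ir_{a,i}r_{a,i}^\top$.
By rotation invariance, $\EE\bar r_a=0$ and $\EE S_a$ is a multiple of the identity.
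Its trace is at most $1$, so $\EE S_a\preceq\frac1mI$.
The vectors $\bar r_a$ and matrices $S_a$ have at most $2km^2$ entries in total, and each is an average of $n$ independent variables in $[-1,1]$.
By Hoeffding's inequality and a union bound, all of these entries are within $\epsilon/m$ of their expectations with the stated probability.
In this event, $\|\bar r_a\|\leq\epsilon$ and $\|S_a-\EE S_a\|_F\leq\epsilon$, and therefore
\[
\frac1nY_aY_a^\top=S_a-\bar r_a\bar r_a^\top\preceq S_a\preceq\Big(\frac1m+\epsilon\Big)I.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Define $\epsilon>0$ by $\Delta=2+2k/m+(2k+4)\epsilon$.
In the event of Lemma~\ref{lem.concentration}, that lemma and the triangle inequality give the three bounds in Theorem~\ref{thm.deterministic} with
\[
\rho=1+\epsilon,
\qquad
\sigma^2=\frac1m+\epsilon,
\qquad
\delta=\Delta-2\epsilon.
\]
Our choice of $\epsilon$ gives $\delta=2\rho+2k\sigma^2\geq2\rho+2k\sigma^2/\rho$.
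Hence $P$ is the unique solution of \eqref{eq.sdp} with probability at least $1-4km^2e^{-n\epsilon^2/(2m^2)}=1-e^{-\Omega(n)}$.
The last claim of the theorem follows because $k\geq2$ and $\Cond(\gamma)\geq1$ imply $2k\leq k^2\Cond(\gamma)$.
\end{proof}

\end{document}
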